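\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\htop}{h_{\mathrm{top}}}

\title[Directional entropy for windows of arbitrary shape]{Complexity and directional entropy\\ for windows of arbitrary shape}
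\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study colorings of $\Z^2$ that show at most $|D|$ patterns in a finite window $D$ of arbitrary shape. If this holds for arbitrarily large windows, we prove that the coloring is periodic on each coset of a finite index subgroup, and that its directional entropy vanishes either in all directions or in exactly one. Along a F\o lner sequence of windows, the second alternative forces periodicity. This extends a theorem of Broderick, Cyr and Kra on rectangles. We also show that a single window gives the dichotomy between periodicity and zero entropy on each coset, and that it forces a totally transitive coloring to be periodic.
\end{abstract}

\maketitle

\section{Introduction}

The Morse--Hedlund Theorem~\cite{MH} turns a count of the words of one length into the periodicity of an entire sequence. In the plane the count depends on the shape of the window through which one looks, and most results of this kind need a rectangular, or at least convex, window. Broderick, Cyr and Kra~\cite{BCK} showed that low complexity in infinitely many rectangles leaves two possibilities: the entropy vanishes in every direction, or the coloring is periodic. We determine what becomes of this dichotomy when nothing is assumed about the shape.

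Let $\CA$ be a finite alphabet and let $\eta\colon\Z^2\to\CA$. Write $T^{\bu}\eta(\bz)=\eta(\bz+\bu)$, and let $X_\eta$ be the closure of the set of translates of $\eta$ in $\CA^{\Z^2}$. A \emph{window} is a nonempty finite set $D\subset\Z^2$, and its \emph{complexity} is
$$P_\eta(D)=\bigl|\{(T^{\bu}\eta)|_D\colon \bu\in\Z^2\}\bigr|.$$
We use the same notation for sequences. The coloring $\eta$ is \emph{periodic} if $T^{\bv}\eta=\eta$ for some $\bv\ne\mathbf 0$. For a unit vector $\bu\in\R^2$, let $K_{s,t}(\bu)$ be the set of integer points at distance less than $t$ from the segment joining $\mathbf 0$ to $s\bu$. By~\cite[Lemma 2.6]{BCK}, Milnor's topological \emph{directional entropy}~\cite{Mil} of $X_\eta$ is
\begin{equation}\label{eq:h}
h(\bu)=\sup_{t>0}\limsup_{s\to\infty}\frac{\log P_\eta(K_{s,t}(\bu))}{s}.
\end{equation}
We identify opposite directions. Following Boyle and Lind~\cite{BL}, a direction is \emph{expansive} if the elements of $X_\eta$ are determined by their restrictions to some strip of finite width in that direction.

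Nivat~\cite{Niv} conjectured that $\eta$ is periodic whenever $P_\eta(D)\le|D|$ for a rectangle $D$, and Cyr and Kra~\cite{CK} proved this with $|D|/2$ in place of $|D|$. The main theorem of~\cite{BCK} states that if $P_\eta(D)\le|D|$ for infinitely many sizes of rectangles, then either $h$ vanishes identically, or $\eta$ has a unique nonexpansive direction, which is horizontal or vertical, and is periodic in it. Kari and Szabados~\cite{KS} later showed that this hypothesis always implies periodicity. For a single convex window, Kari and Moutot~\cite{KM} found a periodic element in $X_\eta$. See~\cite{CG} for more recent work on rectangles.

For other windows the conclusion of Nivat's conjecture is false~\cite{Cas,Kh}. It fails even along sequences of windows that are asymptotically rectangular (Example~\ref{ex:folner}). Kari and Moutot~\cite{KM} remarked that the known counterexamples are all built from periodic colorings of sublattices. This suggests the following notion, which is used for tilings in~\cite{Bh,GT1}.

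\begin{definition}
For $N\in\N$ and $\ba\in\Z^2$, the coloring $\bz\mapsto\eta(\ba+N\bz)$ is an \emph{$N$-piece} of $\eta$. We call $\eta$ \emph{weakly periodic} if, for some $N$, all of its $N$-pieces are periodic.
\end{definition}

Recall that windows $D_i$ form a \emph{F\o lner sequence} if $|(D_i+\bu)\setminus D_i|=o(|D_i|)$ for every $\bu\in\Z^2$. Our main result is the following.

\begin{theorem}\label{main}
Let $\eta\colon\Z^2\to\CA$, and suppose that $P_\eta(D_i)\le|D_i|$ for a sequence of windows with $|D_i|\to\infty$. Then $\eta$ is weakly periodic, and either
\begin{enumerate}
\item $h(\bu)=0$ for all unit vectors $\bu$, or
\item there are a nonzero $\bv\in\Z^2$ and $c>0$ such that $h(\bu)=c\,|\det(\bv,\bu)|$ for all unit vectors $\bu$.
\end{enumerate}
If the $D_i$ form a F\o lner sequence or are rectangles, then in case \textup{(2)} the coloring $\eta$ is periodic in the direction of $\bv$, and this is its unique nonexpansive direction.
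\end{theorem}

The last assertion for rectangles is the known case and is included for comparison. The theorem says that the dichotomy of~\cite{BCK} survives along every F\o lner sequence, although its strengthening in~\cite{KS} does not. It also says that the theorem of~\cite{KS} holds for all shapes once periodicity is replaced by weak periodicity.

\begin{cor}
If $P_\eta(D_i)\le|D_i|$ along a F\o lner sequence, then every nonexpansive direction of $\eta$ has zero entropy.
\end{cor}

With only one window, the dichotomy holds piece by piece.

\begin{theorem}\label{single}
If $P_\eta(D)\le|D|$ for some window $D$, then there is $N$ such that each $N$-piece of $\eta$ either is periodic or has zero entropy in all directions.
\end{theorem}

Call $\eta$ \emph{totally transitive} if $\{T^{N\bz}\eta\colon\bz\in\Z^2\}$ is dense in $X_\eta$ for every $N$. This holds, for instance, when $X_\eta$ is totally minimal or topologically weakly mixing. For such colorings the shape of the window plays no role.

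\begin{theorem}\label{total}
If $\eta$ is totally transitive and $P_\eta(D)\le|D|$ for some window $D$, then $\eta$ is periodic.
\end{theorem}

In Section~\ref{sec:single} we show that one complexity bound leaves only two explicit kinds of nonperiodic pieces. We start from the annihilators of Kari and Szabados. The use of bounded periodic components that are polynomial modulo one comes from the work of Bhattacharya~\cite{Bh} and of Greenfeld and Tao~\cite{GT1,GT2} on tilings, and the second moment argument follows~\cite{GT2}. The aim in~\cite{GT2} is to construct some periodic solution of an equation, whereas we need to describe the given coloring at every point. In Section~\ref{sec:large} we show that either kind of nonperiodic piece forces at least $(4/3-o(1))|D|$ patterns in every large window. As in~\cite{KS}, the patterns come from crossing two periodic components, but additive combinatorics takes the place of the geometry of the rectangle. We do not prove that a single window implies weak periodicity. This question is discussed in Section~\ref{sec:further}, along with examples showing that the hypotheses of Theorem~\ref{main} are needed for its other conclusions.

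\section{A single complexity bound}\label{sec:single}

Write $\Delta_{\bv}f=T^{\bv}f-f$, and similarly for functions on $\Z$. Two vectors are \emph{parallel} if they are linearly dependent. We use the following two results.

\begin{theorem}[Kari and Szabados~\cite{KS}]\label{KS}
Let $x\colon\Z^2\to\Z$ take finitely many values.
\begin{enumerate}
\item If $P_x(D)\le|D|$ for some window $D$, then $\Delta_{\bv_1}\cdots\Delta_{\bv_m}x=0$ for some nonzero, pairwise nonparallel $\bv_1,\dots,\bv_m\in\Z^2$.
\item If $P_x(D)\le|D|$ for infinitely many sizes of rectangles $D$, then $x$ is periodic.
\end{enumerate}
\end{theorem}

The identity in (1) persists if each $\bv_j$ is replaced by a nonzero integer multiple. For a real valued coloring $x$, let $\CF_x(D)$ be the set of real functions of $\bu$ that depend only on $(T^{\bu}x)|_D$. This is an algebra of dimension $P_x(D)$, and it contains $T^{\bz}x$ for every $\bz\in D$. We collect some standard facts.

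\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item If $g\colon\Z\to\R$ is bounded and $\Delta_{a_1}\cdots\Delta_{a_k}g$ is periodic for some nonzero integers $a_j$, then $g$ is periodic.
\item If $\alpha\colon\Z\to\R$ takes finitely many values and is not periodic, then its translates are linearly independent. In particular $P_\alpha(S)\ge|S|$ for finite $S\subset\Z$.
\item If $\alpha\colon\Z\to\CA$ has topological entropy $\htop(\alpha)$, then $P_\alpha(S)\ge e^{\htop(\alpha)|S|}$ for finite $S\subset\Z$.
\item Given finitely many pairwise disjoint periodic subsets of $\Z^2$, there is $N$ such that their intersections with any one coset of $N\Z^2$ have a common period.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $\Delta_q^{k+1}g=0$ for some $q\in\N$, so $g$ is a bounded polynomial on each class modulo $q$. In (2), a linear relation would determine $\alpha$, forwards and backwards, from any block of a fixed length, and some block occurs twice. For (3), take a measure of maximal entropy and reveal the coordinates in $S$ from left to right. Each has conditional entropy at least $\htop(\alpha)$. For (4), two sets with nonparallel periods $\bv,\bv'$ intersect if they meet the same coset of $\Z\bv+\Z\bv'$. Choose $N\Z^2$ inside all these groups. Then the sets meeting a given coset have parallel periods.
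\end{proof}

From now on $\bu_1,\bu_2,\dots$ denote pairwise nonparallel primitive vectors of $\Z^2$, and $\ell_i(\bz)=\det(\bu_i,\bz)$. Thus $\ell_i$ maps $\Z^2$ onto $\Z$ with kernel $\Z\bu_i$. We consider colorings $x\colon\Z^2\to\{0,1\}$ of the form
\begin{equation}\label{eq:form}
x=c+\sum_{i=1}^m g_i\circ\ell_i,\qquad c\in\R,\quad g_i\colon\Z\to\R\text{ bounded}.
\end{equation}

\begin{definition}
A coloring $x\colon\Z^2\to\{0,1\}$ of the form~\eqref{eq:form} is a \emph{fan} if $m\ge3$ and each $g_i$ is the indicator function of a half-line $[t_i,\infty)$ with $t_i\in\Z$. It is a \emph{sawtooth} if $m=3$, $c=-1$, and each $g_i$ takes values in $[0,1]$ and satisfies $g_i(t)\equiv\theta^0_i+\beta_it\pmod 1$ with $\beta_i$ irrational.
\end{definition}

For example, $1_{s\ge1}+1_{t\ge0}+1_{s+t\le0}-1$ is a fan. The coloring $\{\beta s\}+\{\beta t\}-\{\beta(s+t)\}$, where $\beta$ is irrational and $\{\cdot\}$ is the fractional part, is a sawtooth; it appears in~\cite{KS}. Fans are related to the star configurations of~\cite{CG}.

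\begin{prop}\label{structure}
If $x\colon\Z^2\to\{0,1\}$ satisfies $\Delta_{\bv_1}\cdots\Delta_{\bv_m}x=0$ for nonzero, pairwise nonparallel $\bv_j$, then for some $N$ every $N$-piece of $x$ is periodic, a fan, or a sawtooth.
\end{prop}

\begin{proof}
Each of the three classes is closed under translating and taking pieces. Hence at any stage we may choose an integer $N$ and replace $x$ by an arbitrary one of its $N$-pieces.

Let $x_m(\bz)$ be a fixed translation invariant mean of the sequence $n\mapsto x(\bz+n\bv_m)$. Then $x_m$ is bounded and $\bv_m$-periodic. Since $\Delta_{\bv_1}\cdots\Delta_{\bv_{m-1}}x$ is $\bv_m$-periodic, $\Delta_{\bv_1}\cdots\Delta_{\bv_{m-1}}(x-x_m)=0$. Repeating this, we write $x$ as a sum of bounded $\bv_i$-periodic functions. Passing to a piece, we may assume that $x$ has the form~\eqref{eq:form}. Passing to a further piece replaces $g_i(t)$ by $g_i(\ell_i(\ba)+Nt)$.

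We argue by induction on the number $m$ of terms in~\eqref{eq:form}, the case $m\le1$ being trivial. Whenever some $g_i$ becomes constant the inductive hypothesis applies, so we assume throughout that this does not happen. Let $q=\prod_{i\ne j}|\ell_j(\bu_i)|$.

\smallskip
\emph{Step 1: comparing parallel lines.}
Let $\bw\in q\Z^2$. For $j\neq i$, the integer $\ell_j(\bw)$ is a multiple of $\ell_j(\bu_i)$, so sums of $\Delta_{\bw}(g_j\circ\ell_j)$ in the direction $\bu_i$ telescope. Thus there is $K_{\bw}$ such that for every $\bz$ and every finite interval $I\subset\Z$,
$$\Bigl|\sum_{n\in I}\Delta_{\bw}x(\bz+n\bu_i)-|I|\bigl(g_i(\ell_i(\bz+\bw))-g_i(\ell_i(\bz))\bigr)\Bigr|\le K_{\bw}.$$
Each summand lies in $\{-1,0,1\}$. So $g_i(\ell_i(\bz+\bw))-g_i(\ell_i(\bz))\le1$, and if equality holds then all but at most $K_{\bw}$ summands equal $1$. Pass to a $q$-piece, and note that the formula $x(\ba+q\bz)$ makes sense for $\bz\in q^{-1}\Z^2$. We obtain two properties, which are inherited by all further pieces.
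\begin{enumerate}
\item[(a)] $\sup g_i-\inf g_i\le1$ for every $i$.
\item[(b)] The coloring $x$ has an extension to $q^{-1}\Z^2$ such that, whenever $g_i(t')-g_i(t)=1$, the extension equals $0$ on the line $\ell_i=t$ and $1$ on the line $\ell_i=t'$, apart from a number of exceptional points bounded in terms of $t'-t$.
\end{enumerate}

\emph{Step 2: reduction modulo one.}
Applying $\prod_{j\ne i}\Delta_{\bu_j}$ to~\eqref{eq:form} shows that $\prod_{j\ne i}\Delta_{\ell_i(\bu_j)}g_i$ is integer valued, and hence so is $\Delta_q^{m-1}g_i$. After passing to a $q$-piece, each $g_i$ is therefore congruent modulo one to a real polynomial $p_i$. If the nonconstant coefficients of $p_i$ are rational, then $p_i$ becomes constant modulo one on a further piece. Using (a) and moving constants into $c$, we may split the indices into two sets. For $i\in I_0$, the function $g_i$ takes exactly the values $0$ and $1$. For $i\in I_1$, it takes values in $[0,1]$ and $p_i$ has an irrational nonconstant coefficient. By (b),
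\begin{equation}\label{eq:rows}
x=g_i\circ\ell_i\text{ at all but finitely many points of each line }\bz+\Z\bu_i\qquad(i\in I_0).
\end{equation}

Call $t$ a \emph{jump} of $g_i$ if $g_i(t)\ne g_i(t+1)$. We claim that at most one $g_i$ with $i\in I_0$ has infinitely many jumps. Suppose that $g_i$ and $g_j$ both do. By (b) there is $K$ such that, for every $n$, we can find $n$ lines $\ell_i=t$ on which the extension of $x$ is $1$, and $n$ lines $\ell_j=t'$ on which it is $0$, with at most $K$ exceptions on each line. The $n^2$ intersection points lie in $q^{-1}\Z^2$, and each is exceptional for one of its two lines. So $n^2\le2Kn$ for all $n$, which proves the claim.

\smallskip
\emph{Step 3: the case $I_1=\emptyset$.}
Say $g_2,\dots,g_m$ have finitely many jumps. By~\eqref{eq:form} and~\eqref{eq:rows}, $g_1\circ\ell_1$ is eventually constant at each end of each line $\bz+\Z\bu_2$. So after passing to a $q$-piece, $g_1$ has finitely many jumps too. Let $J$ be the set of $j$ with $g_j(+\infty)\ne g_j(-\infty)$. By~\eqref{eq:rows}, $x$ has the same value at the two ends of a line in direction $\bu_i$, so $|J\setminus\{i\}|$ is even for every $i$. Hence either $J$ contains all indices and $m$ is odd, or $J=\emptyset$.

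In the first case $m\ge3$, and for large $N$ every $N$-piece is a fan, after changing the signs of some $\bu_i$. In the second case $x$ is constant off finitely many lines. Replacing $x$ by $1-x$ if necessary, we have $x=\sum_i(g_i-g_i(+\infty))\circ\ell_i$. Looking at points that lie on just one of these lines, we see that each summand takes values in $\{0,1\}$. So the summands are indicator functions of disjoint periodic sets, and $x$ is weakly periodic by Lemma~\ref{basic}(4).

\smallskip
\emph{Step 4: the case $I_1\ne\emptyset$.}
The sum $\sum_{i\in I_1}p_i\circ\ell_i$ is constant modulo one, so $|I_1|\ge2$. As in Step 2, $\Delta_q^{|I_1|-1}p_i$ is integer valued for $i\in I_1$. Since $p_i$ is not periodic modulo one, $|I_1|\ge3$.

For $i\in I_1$ put $\psi_i=g_i\circ\ell_i-\frac12$, and set $\psi=\sum_{i\in I_1}\psi_i$ and $y=x-\frac12-\psi$. We use Weyl's theorem in its uniform form~\cite{Law}: the values of a polynomial with an irrational nonconstant coefficient on $L$ consecutive integers become equidistributed modulo one as $L\to\infty$, uniformly in the starting point. Consequently, for $j\ne i$, the averages of $\psi_i$ and $\psi_i^2$ over $\bz+\{1,\dots,L\}\bu_j$ tend to $0$ and $\frac1{12}$, uniformly in $\bz$. Let $M_n$ denote the average over $[-n,n]^2\cap\Z^2$. It follows that $M_n(\psi_i^2)\to\frac1{12}$, and that $M_n(\psi_if)\to0$ for every bounded $\bu_j$-periodic $f$ with $j\ne i$. As $y$ is a constant plus $\sum_{j\in I_0}g_j\circ\ell_j$, we get
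$$\tfrac14=M_n\bigl((x-\tfrac12)^2\bigr)=\tfrac1{12}|I_1|+M_n(y^2)+o(1).$$
Thus $|I_1|=3$. Pass to a $q$-piece, on which each $p_i$ with $i\in I_1$ may be taken linear, with irrational slope $\beta_i$. The displayed identity holds for this piece as well. If $I_0=\emptyset$, then $y$ is constant, hence zero, and $x$ is a sawtooth.

Otherwise choose $j\in I_0$ such that all other $g_k$ with $k\in I_0$ have finitely many jumps. By~\eqref{eq:rows}, $\Delta_{\bu_j}\psi$ vanishes at all but finitely many points of each line $\bz+\Z\bu_j$. For $\bz$ outside six lines, none of the numbers $p_i(\ell_i(\bz))$ and $p_i(\ell_i(\bz+\bu_j))$, $i\in I_1$, is an integer. For such $\bz$, recurrence of rotations shows that $\Delta_{\bu_j}\psi(\bz)$ is a limit of values $\Delta_{\bu_j}\psi(\bz+n_k\bu_j)$ with $n_k\to\infty$, and so is zero. On the other hand,
$$M_n\bigl((\Delta_{\bu_j}\psi)^2\bigr)=\sum_{i\in I_1}M_n\bigl((\Delta_{\bu_j}\psi_i)^2\bigr)+o(1),$$
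and $|\Delta_{\bu_j}\psi_i|\ge\operatorname{dist}(\beta_i\ell_i(\bu_j),\Z)>0$ everywhere. This is a contradiction.
\end{proof}

Say that a coloring $\xi$ has \emph{polynomial complexity} if there is $C$ with $P_\xi(E)\le C|E|^C$ for all windows $E$.

\begin{lemma}\label{properties}
Let $x$ be a fan or a sawtooth. Then $x$ has polynomial complexity. If $\Delta_{\bv_1}\cdots\Delta_{\bv_k}x=0$ for nonzero $\bv_j$, then each of the vectors $\bu_i$ defining $x$ is parallel to some $\bv_j$. In particular, $x$ is not a sum of two periodic functions.
\end{lemma}

\begin{proof}
For a fan, $P_x(E)\le(|E|+1)^m$. For a sawtooth and $t_0\in\Z$, write $g_i(t_0+t)=g_i(t_0)+\{\beta_it\}-\epsilon_i(t)$. Then $\epsilon_i(t)\in\{0,1\}$ is a nondecreasing function of $\{\beta_it\}$. The pattern $(T^{\bu}x)|_E$ is determined by $x(\bu)$ and the restrictions of the $\epsilon_i$ to $\ell_i(E)$, taken with $t_0=\ell_i(\bu)$. So $P_x(E)\le2(|E|+1)^3$.

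If $\bu_i$ were parallel to no $\bv_j$, then applying $\prod_{l\ne i}\Delta_{\bu_l}$ and Lemma~\ref{basic}(1) would show that $g_i$ is periodic, which it is not.
\end{proof}

By~\eqref{eq:h}, polynomial complexity implies zero entropy in all directions. So Theorem~\ref{single} is contained in the next statement.

\begin{prop}\label{pieces}
Suppose that $P_\eta(D)\le|D|$ for some window $D$. Then there is $N\ge2$ such that each nonperiodic $N$-piece of $\eta$ has polynomial complexity and has a color whose indicator function is a fan or a sawtooth.
\end{prop}

\begin{proof}
For each $\mathcal B\subset\CA$, Theorem~\ref{KS} and Proposition~\ref{structure} apply to $1_{\mathcal B}\circ\eta$. Choose $N_0$ that works for all $\mathcal B$. Let $\xi$ be an $N_0$-piece of $\eta$, and let $x_a$ be the indicator function of its color $a$. If every $x_a$ is periodic, then $\xi$ is weakly periodic by Lemma~\ref{basic}(4). Otherwise some $x_a$ is a fan or a sawtooth. For $b\ne a$, Lemma~\ref{properties} shows that $x_b$ and $x_a+x_b$ are not both periodic. So one of them is a fan or a sawtooth, and in either case $x_b$ has polynomial complexity. Hence so do $\xi$ and all of its pieces. A suitable multiple of $N_0$ has the required property.
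\end{proof}

We also need a geometric description of a sawtooth $x$. Consider the two dimensional torus
$$\TT=\{\theta\in(\R/\Z)^3\colon\theta_1+\theta_2+\theta_3=0\}.$$
Off the three circles $\theta_i=0$, any two of which meet only at the origin, define $\tau(\theta)=\{\theta_1\}+\{\theta_2\}+\{\theta_3\}-1$. This function is locally constant. Near a point that lies only on the circle $\theta_i=0$, it equals $0$ on the side $\theta_i>0$ and $1$ on the side $\theta_i<0$. Since $x$ is integer valued, $\theta^0=(\theta_i^0)_i$ lies in $\TT$ and $\chi(\bz)=(\beta_i\ell_i(\bz))_i$ is a homomorphism $\Z^2\to\TT$. It is injective, and its image is dense, as one sees from $\chi(\bu_1)$ and $\chi(\bu_2)$. We have
\begin{equation}\label{eq:torus}
x(\bz)=\tau(\theta^0+\chi(\bz))\quad\text{whenever the right side is defined.}
\end{equation}
By density, every pattern $(\tau(\theta+\chi(\bz)))_{\bz\in E}$ whose entries are defined occurs in $x$.

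\section{Lower bounds in large windows}\label{sec:large}

The goal of this section is the following estimate.

\begin{prop}\label{fourthirds}
Let $x$ be as in Proposition~\ref{structure}, and suppose that some piece of $x$ is a fan or a sawtooth. Then, as $D$ ranges over all windows,
$$\liminf_{|D|\to\infty}\frac{P_x(D)}{|D|}\ge\frac43.$$
\end{prop}

We first show that a window with few patterns has small projections.

\begin{lemma}\label{projections}
If $x$ is a fan or a sawtooth, there is $K$ such that $|\ell_i(E)|\,|\ell_j(E)|\le KP_x(E)$ for all $i\ne j$ and all windows $E$.
\end{lemma}

\begin{proof}
We may take $(i,j)=(1,2)$. Put $a=|\ell_1(E)|$, $b=|\ell_2(E)|$ and $P=P_x(E)$. Choose $Z,Z'\subset E$ of sizes $a,b$ such that $\ell_1$ is injective on $Z$ and $\ell_2$ is injective on $Z'$. Implied constants depend only on $x$. We use the following remark: if a family of functions spans a space of dimension at most $P$, and each has at most $k$ points in its support, then the union of the supports has at most $kP$ points. Indeed, it is the union of the supports of a basis chosen from the family.

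\smallskip
\emph{Case 1: $x$ is a fan.}
Let $H_k=g_k\circ\ell_k$ and $\Phi=\Delta_{\bu_1}\cdots\Delta_{\bu_m}$. For $\bz\in Z$ and $\bz'\in Z'$, the functions
$$G_{\bz,\bz'}=\Phi(T^{\bz}x\cdot T^{\bz'}x)=\sum_{k\ne l}\Phi(T^{\bz}H_k\cdot T^{\bz'}H_l)$$
lie in $\Phi\CF_x(E)$, which has dimension at most $P$. Define $\bp_{kl}\in\R^2$ by $\ell_k(\bp_{kl}+\bz)=t_k$ and $\ell_l(\bp_{kl}+\bz')=t_l$. Up to sign,
$$\Delta_{\bu_k}\Delta_{\bu_l}(T^{\bz}H_k\cdot T^{\bz'}H_l)=T^{\bz}\Delta_{\bu_l}H_k\cdot T^{\bz'}\Delta_{\bu_k}H_l$$
is the indicator function of the integer points of a half-open parallelogram with sides $\bu_k,\bu_l$ and a vertex at $\bp_{kl}$. This set is nonempty, and difference operators are injective on finitely supported functions. So the $(k,l)$ term of $G_{\bz,\bz'}$ is nonzero and is supported within a distance $R=O(1)$ of $\bp_{kl}$. In particular the support of $G_{\bz,\bz'}$ has $O(1)$ points.

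Suppose that $\|\bp_{kl}-\bp_{12}\|\le2R$. If $k\ne1$, then $\ell_1$ and $\ell_k$ are both $O(1)$ at $\bp_{12}+\bz$. Hence this vector is $O(1)$, and $\ell_2(\bz-\bz')=\ell_2(\bp_{12}+\bz)-t_2=O(1)$. Similarly, if $l\ne2$ then $\ell_1(\bz-\bz')=O(1)$. Thus for all but $O(a+b)$ pairs $(\bz,\bz')$ the $(1,2)$ term is not cancelled, and the support of $G_{\bz,\bz'}$ has a point within $R$ of $\bp_{12}$. Different pairs give different points $\bp_{12}$ of the lattice $\{\bp\colon\ell_1(\bp),\ell_2(\bp)\in\Z\}$. By the remark, $ab=O(P+a+b)$.

Translating $E$ far in the direction $\bu_1$ makes all $H_k$ with $k\ne1$ constant on it, and shows that $P\ge a$. Likewise $P\ge b$, and so $ab=O(P)$.

\smallskip
\emph{Case 2: $x$ is a sawtooth.}
Let $\tau_{\bz}(\theta)=\tau(\theta+\chi(\bz))$. By~\eqref{eq:torus}, the functions $\tau_{\bz}$ with $\bz\in E$ generate an algebra of dimension at most $P$ on their common domain. Put $\delta=(1,2,-3)$ and $\delta'=(-1,2,-1)$. For $F$ in this algebra and any $\theta\in\TT$, define
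$$\sigma F(\theta)=\lim_{\varepsilon\to0^+}\bigl(F(\theta+\varepsilon\delta)+F(\theta-\varepsilon\delta)-F(\theta+\varepsilon\delta')-F(\theta-\varepsilon\delta')\bigr).$$
The product $\tau_{\bz}\tau_{\bz'}$ is locally constant off at most six circles. The signs of the coordinates of $\delta$ and $\delta'$ show that $\sigma(\tau_{\bz}\tau_{\bz'})$ vanishes except where two of these circles cross, so its support has at most $12$ points. Suppose that $\ell_1(\bz)\ne\ell_1(\bz')$ and $\ell_2(\bz)\ne\ell_2(\bz')$, which excludes at most $a+b$ pairs in $Z\times Z'$. Near the point with $\theta_1=-\beta_1\ell_1(\bz)$ and $\theta_2=-\beta_2\ell_2(\bz')$, the product is the indicator function of the quadrant where both of these coordinates have decreased. So $\sigma(\tau_{\bz}\tau_{\bz'})=1$ there. These points are distinct, whence $ab\le12P+a+b$.

Each $\tau_{\bz}$ with $\bz\in Z$ jumps across a circle across which the others do not, so these functions are linearly independent and $a\le P$. Likewise $b\le P$.
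\end{proof}

Next we show that sets with three small projections contain parallelepipeds with prescribed edge directions. We use the Balog--Szemer\'edi--Gowers theorem together with the Pl\"unnecke--Ruzsa inequality (see~\cite[Chapters 2 and 6]{TV}), in the following form, where $kA'$ is the $k$-fold sumset.

\begin{theorem}\label{BSG}
For $\delta>0$ and $k\in\N$ there is $C$ with the following property. If $A\subset\Z$ is finite and $a_1+a_2=a_3+a_4$ has at least $\delta|A|^3$ solutions in $A$, then some $A'\subset A$ satisfies $|A'|\ge|A|/C$ and $|kA'-kA'|\le C|A|$.
\end{theorem}

\begin{lemma}\label{cubes}
Fix $\ell_1,\ell_2,\ell_3$, nonzero vectors $\bw_1,\dots,\bw_r\in\Z^2$, and $K>0$. Every sufficiently large window $E$ with $|\ell_i(E)|\le K|E|^{1/2}$ for $i=1,2,3$ contains a set
$$\bz+\{\mathbf 0,n_1\bw_1\}+\dots+\{\mathbf 0,n_r\bw_r\}$$
with positive integers $n_j$.
\end{lemma}

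\begin{proof}
Let $n=|E|^{1/2}$. The constants in $\ll$ and $\gg$ depend only on the fixed data. Passing to a residue class modulo a fixed integer, we may assume that every vector of $E-E$ parallel to $\bw_j$ is an integer multiple of $\bw_j$. Discard the fibers of $\ell_1$ in $E$ that have less than half the average size. We still have $|E|\gg n^2$, and each remaining fiber has $\gg n$ points.

Take nonzero integer multiples $\lambda_i$ of $\ell_i$ with $\lambda_1+\lambda_2=\lambda_3$, and let $A=\lambda_1(E)$ and $B=\lambda_2(E)$. The equation $a+b=a'+b'$ has at least $|E|^2/|\lambda_3(E)|\gg n^3$ solutions with $a,a'\in A$ and $b,b'\in B$. Since $|B|\ll n$, the Cauchy--Schwarz inequality gives $\gg n^3$ solutions of $a_1+a_2=a_3+a_4$ in $A$. Apply Theorem~\ref{BSG}, with a large fixed $k$, to get $A'\subset A$ with $|A'|\gg n$ and $|kA'-kA'|\ll n$.

There are $\gg n^2$ points of $E$ at which $\lambda_1$ lies in $A'$. Discarding small fibers of $\lambda_2$ from this set, we get $E'$ with $|E'|\gg n^2$ in which each fiber of $\lambda_2$ has $\gg n$ points. The images of these fibers under $\lambda_3$ are subsets of $\lambda_3(E)$ of size $\gg n$. So a maximal disjoint family of images has $O(1)$ members, and every image meets one of them. If the images of the fibers over $b$ and $b_0$ meet, then $b\in b_0+A'-A'$. Hence there are $b_0$ and $E''\subset E'$ with
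$$|E''|\gg n^2,\qquad\lambda_1(E'')\subset A',\qquad\lambda_2(E'')\subset b_0+A'-A'.$$
Let $\ell$ be one of $\lambda_1$, $\lambda_2$ or $\det(\bw_j,\cdot)$. A nonzero multiple of $\ell$ is an integer combination of $\lambda_1$ and $\lambda_2$, and so maps $E''-E''$ into $kA'-kA'$ if $k$ was chosen large enough. Thus $|\ell(E''-E'')|\ll n$. In particular $E''$ meets $\ll n$ lines parallel to $\bw_j$, and $E''-E''$ contains $\ll n$ multiples of $\bw_j$.

Suppose that $F\subset E''$ and $|F|\gg n^2$. For large $n$, the Cauchy--Schwarz inequality gives $\gg n^3$ pairs of distinct points of $F$ whose difference is parallel to $\bw_j$. Therefore $|F\cap(F-n_j\bw_j)|\gg n^2$ for some $n_j\ge1$. Start from $F=E''$ and replace $F$ by this intersection for $j=1,\dots,r$ in turn. Any point of the final set can serve as $\bz$.
\end{proof}

\begin{lemma}\label{product}
Let $\bv_1,\bv_2\in\Z^2$ be nonparallel and let $\Lambda=\Z\bv_1+\Z\bv_2$. For $i=1,2$, let $y_i\colon\Z^2\to\R$ be $\bv_i$-periodic and take finitely many values, and suppose that $y_i|_\Lambda$ does not have two nonparallel periods. Then the functions $T^{\bp}(y_1y_2)$, $\bp\in\Z^2$, are linearly independent.
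\end{lemma}

\begin{proof}
Suppose that a nonzero element $f$ of the group ring $\mathbb C[\Z^2]$ annihilates $y_1y_2$. This ring is a domain, so the product of the twists of $f$ by all characters of $\Z^2/\Lambda$ is a nonzero annihilator. It is invariant under these twists, and so is supported on $\Lambda$. But $(y_1y_2)(s\bv_1+t\bv_2)=\alpha(t)\beta(s)$ with $\alpha$ and $\beta$ nonperiodic. By Lemma~\ref{basic}(2), the functions $\alpha(t+t_0)\beta(s+s_0)$, for $s_0,t_0\in\Z$, are linearly independent, a contradiction.
\end{proof}

The constant $4/3$ comes from a classical inequality, whose short proof we include.

\begin{lemma}\label{hexagon}
Let $E\subset\Z^2$ be finite, and let $a,b,c$ be the sizes of $\ell_1(E),\ell_2(E),\ell_3(E)$. Then $4|E|\le ab+bc+ca+1$.
\end{lemma}

\begin{proof}
Assume that $a\le b\le c$. If $c>a+b$, then $ab+bc+ca\ge5ab\ge4|E|$. Otherwise let $t=\lfloor(a+b-c)/2\rfloor$, so that $0\le t\le a/2$. With $\lambda_i$ as above, view $E$ as a subset of the grid $\lambda_1(E)\times\lambda_2(E)$. The sum of the coordinates is injective on the union of the leftmost column and the top row, so this union contains at most $c$ points of $E$. Removing it and repeating, $t$ times in all, gives
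$$|E|\le tc+(a-t)(b-t)\le ab-\tfrac14\bigl((a+b-c)^2-1\bigr).$$
Hence $4|E|\le2(ab+bc+ca)-(a^2+b^2+c^2)+1\le ab+bc+ca+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fourthirds}]
After a translation, $x'(\bz)=x(N\bz)$ is a fan or a sawtooth. Let $\bu_i,\ell_i,g_i$ refer to $x'$. We replace the $\bv_j$ by nonzero multiples several times. First arrange that all $\bv_j$ lie in $N\Z^2$. By Lemma~\ref{properties}, we can number them so that each $\bu_i$ is parallel to $\bv_i$. Next arrange that $\bv_1+\bv_2+\bv_3=\mathbf 0$, so that any two of these three vectors generate the same group $\Lambda$. Finally arrange that the remaining $\bv_j$ lie in $\Lambda$.

Fix $i\in\{1,2,3\}$. For $j\ne i$, choose $\bw_{ij}=\pm\bv_j$ with $\ell_i(\bw_{ij})>0$, and set
$$y_i=\prod_{j\ne i}\Delta_{\bw_{ij}}x.$$
This function is $\bv_i$-periodic and takes finitely many values. Write $\ell_i(N^{-1}\Lambda)=d\Z$. For $N\bz\in\Lambda$, the value $y_i(N\bz)$ is an iterated difference of $g_i|_{d\Z}$, with nonzero steps, evaluated at $\ell_i(\bz)$. As $g_i|_{d\Z}$ is not periodic, Lemma~\ref{basic}(1) shows that $y_i|_\Lambda$ does not have two nonparallel periods. So Lemma~\ref{product} applies to any two of $y_1,y_2,y_3$.

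It suffices to consider windows with $P_x(D)\le2|D|$. Call $\bz\in D$ \emph{$i$-good} if $D$ contains $\bz+\sum_{j\ne i}\{\mathbf 0,n_j\bw_{ij}\}$ for some positive integers $n_j$. For each such point, fix a choice of the $n_j$ and put
$$F_{i,\bz}=T^{\bz}\prod_{j\ne i}\Delta_{n_j\bw_{ij}}x\in\CF_x(D).$$
Since $\Delta_{n\bw}=(1+T^{\bw}+\dots+T^{(n-1)\bw})\Delta_{\bw}$, the function $F_{i,\bz}$ is $T^{\bz}y_i$ plus a sum of translates $T^{\bp}y_i$ with $\bp\in\bz+\Lambda$ and $\ell_i(\bp)>\ell_i(\bz)$.

We claim that only $o(|D|)$ points of $D$ fail to be $i$-good. Fix $\varepsilon>0$ and suppose that at least $\varepsilon|D|$ points fail. They include a set $\bb+NE$ with $|E|\ge\varepsilon|D|/N^2$, and
$$P_{x'}(E)\le P_x(D)\le2N^2|E|/\varepsilon.$$
By Lemma~\ref{projections}, there is $K$, independent of $D$, such that the product of any two of $|\ell_1(E)|,|\ell_2(E)|,|\ell_3(E)|$ is at most $K|E|$. Each such product is also at least $|E|$, so each of the three numbers is at most $K|E|^{1/2}$. If $|D|$ is large, Lemma~\ref{cubes} now yields an $i$-good point in $\bb+NE$. This contradiction proves the claim.

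Let $D^*$ be the set of points that are $i$-good for $i=1,2,3$, so that $|D^*|=(1-o(1))|D|$. For $\bp,\bp'$ in the same coset of $\Lambda$, let $[\bp,\bp']$ be the common point of $\bp+\Z\bv_1$ and $\bp'+\Z\bv_2$. Then $T^{\bp}y_1\cdot T^{\bp'}y_2=T^{[\bp,\bp']}(y_1y_2)$. So if $\bz,\bz'\in D^*$ lie in the same coset, the element $F_{1,\bz}F_{2,\bz'}$ of $\CF_x(D)$ is $T^{[\bz,\bz']}(y_1y_2)$ plus translates of $y_1y_2$ by points at which $\ell_1+\ell_2$ is strictly larger. Choose one such product for each value of $[\bz,\bz']$. By Lemma~\ref{product} these products are linearly independent. Therefore
$$P_x(D)\ge\sum_{\gamma\in\Z^2/\Lambda}|\ell_1(D^*\cap\gamma)|\,|\ell_2(D^*\cap\gamma)|.$$
The same holds for the other two pairs of indices. Adding the three inequalities and using Lemma~\ref{hexagon}, we get $3P_x(D)\ge4|D^*|-[\Z^2:\Lambda]$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{total}}

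\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\eta$ is not weakly periodic. By Proposition~\ref{pieces}, the indicator function $x$ of some color has a piece that is a fan or a sawtooth. Since $P_x(D_i)\le|D_i|$, this contradicts Theorem~\ref{KS}(1) and Proposition~\ref{fourthirds}. So $\eta$ is weakly periodic.

Take $N$ so divisible that each $N$-piece has a primitive period $\bu_{\ba}$. Then
$$\eta(\ba+N\bz)=\alpha_{\ba}(\ell_{\ba}(\bz)),\qquad\ell_{\ba}=\det(\bu_{\ba},\cdot),$$
for sequences $\alpha_{\ba}$, where $\ba$ runs over representatives of $\Z^2/N\Z^2$. Write the largest intersection of $D_i$ with a coset of $N\Z^2$ as $\bb_i+NE_i$. Then $|D_i|\ge P_\eta(D_i)\ge P_{\alpha_{\ba}}(\ell_{\ba}(E_i))$, and Lemma~\ref{basic}(3) gives
\begin{equation}\label{eq:log}
|\ell_{\ba}(E_i)|=O(\log|D_i|)\qquad\text{if }\htop(\alpha_{\ba})>0.
\end{equation}
As $|E_i|\ge|D_i|/N^2$, this cannot hold for two nonproportional forms. So there is a primitive $\bv$ such that $\bu_{\ba}=\pm\bv$ whenever $\htop(\alpha_{\ba})>0$. Put $\ell=\det(\bv,\cdot)$.

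Let $\eta'$ agree with $\eta$ on the cosets with $\htop(\alpha_{\ba})>0$ and have a new color elsewhere. Then $\eta'$ is $N\bv$-periodic. Fix $\bu$ and $t$, and write $K=K_{s,t}(\bu)$. Sorting the translates of $K$ by their class modulo $N$, we see that
$$N^{-2}P_{\eta'}(K)\le P_\eta(K)\le e^{o(s)}P_{\eta'}(K),$$
because the erased part of a pattern is read from words of length $O(s)$ in sequences of zero entropy. Let $Q(n)$ be the number of patterns of $\eta'$ on the strip $0\le\ell<n$. This is finite and submultiplicative, so $c=\lim n^{-1}\log Q(n)$ exists. For large fixed $t$, the set $K$ is covered by $s|\ell(\bu)|+O(1)$ consecutive lattice lines parallel to $\bv$, and contains $N$ consecutive points from each of $\lfloor s|\ell(\bu)|\rfloor$ consecutive such lines. By~\eqref{eq:h}, $h(\bu)=c|\ell(\bu)|$. This gives (1) or (2), according as $c=0$ or $c>0$.

Now suppose that $c>0$, so that $\htop(\alpha_{\ba})>0$ for some $\ba$, and that $(D_i)$ is a F\o lner sequence. If $\eta$ is not periodic in the direction of $\bv$, there is $\bb$ such that $\alpha_{\bb}$ is not periodic and $\bu_{\bb}$ is not parallel to $\bv$. Put $\bv_1=N\bv$ and $\bv_2=N\bu_{\bb}$. Interleaving finitely many sequences preserves both zero entropy and periodicity. So after changing $\ba$ and $\bb$ within their classes modulo $N$, we have
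$$\eta(\ba+s\bv_1+t\bv_2)=\alpha(t),\qquad\eta(\bb+s\bv_1+t\bv_2)=\beta(s),$$
where $\htop(\alpha)>0$ and $\beta$ is not periodic. Let $W_i$ be the set of $(s,t)$ for which both of these points lie in $D_i$, and let $S_i$ and $S_i'$ be its projections to the $s$-axis and the $t$-axis. By the F\o lner property, $|W_i|=(1+o(1))|D_i|/|\det(\bv_1,\bv_2)|$ and $(W_i)$ is itself a F\o lner sequence. In particular $|D_i|=O(|S_i||S_i'|)$ and $|S_i'|\to\infty$. Translations by $\Z\bv_1+\Z\bv_2$ shift $\alpha$ and $\beta$ independently, so Lemma~\ref{basic} gives
$$P_\eta(D_i)\ge P_\beta(S_i)P_\alpha(S_i')\ge|S_i|\,e^{\htop(\alpha)|S_i'|}.$$
This exceeds $|D_i|$ for large $i$. Hence $\eta$ is periodic in the direction of $\bv$.

If instead $c>0$ and the $D_i$ are rectangles, then $\eta$ is periodic by Theorem~\ref{KS}(2). The direction of a period has zero entropy, so it is the direction of $\bv$. By~\eqref{eq:log} it is horizontal or vertical, as in~\cite{BCK}.

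In both cases all elements of $X_\eta$ share a period $\bw$ parallel to $\bv$. A wide enough strip in any other direction meets every set $\bz+\Z\bw$, so all other directions are expansive. Since $c>0$, the space $X_\eta$ is infinite, and every infinite $\Z^2$ subshift has a nonexpansive direction~\cite{BL}.
\end{proof}

For Theorem~\ref{total} we need an exact count on the torus.

\begin{lemma}\label{toruscount}
For every nonempty finite $S\subset\TT$, there are at least $|S|+1$ patterns $(\tau(\theta+s))_{s\in S}$, as $\theta$ ranges over the points at which all entries are defined.
\end{lemma}

\begin{proof}
Partition $S$ by the first coordinate into $S_1,\dots,S_r$, where $S_1$ has the largest size $n$. The points of $S_1$ have distinct second coordinates in $\R/\Z$. Fix $\theta_1$, not equal to the negative of their first coordinate. As $\theta_2$ varies, the zeros of the pattern on $S_1$ are cut out by a rotating arc, whose length $L\in(0,1)$ is determined by $\theta_1$. Choosing $\theta_1$ so that $L$ is very small, we get the empty set and all singletons. So there are at least $n+1$ patterns on $S_1$.

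Moreover, each fixed $L$ gives at least $n$ patterns on $S_1$, each on an open set of $\theta_2$. To see this, assume by taking complements that $L\le\frac12$, and let the arc start just before one of the $n$ points. The resulting subsets are distinct, since distinct points $p,p'$ of the circle cannot satisfy both $p'\in[p,p+L)$ and $p\in[p',p'+L)$.

Now add $S_2,\dots,S_r$ in turn. Each pattern on $S_1\cup\dots\cup S_{j-1}$ occurs on an open set of $\theta$, and so extends to $S_j$. Let $\theta_1$ be the negative of the first coordinate of $S_j$, and let $\theta_2$ avoid finitely many values. This gives at least $n$ patterns on $S_1\cup\dots\cup S_{j-1}$. Each of them has two extensions, because a small increase of $\theta_1$ colors $S_j$ with $0$ and a small decrease colors it with $1$. The total is at least $n+1+(r-1)n\ge|S|+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{total}]
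If $\xi$ is totally transitive and $\bz\mapsto\xi(N\bz)$ has period $\bw$, then so does $\bz\mapsto y(N\bz)$ for every $y\in X_\xi$. Taking for $y$ the translates of $\xi$, we see that $\xi$ is periodic.

Suppose that $\eta$ is not periodic. By this observation and Proposition~\ref{pieces}, there are $N\ge2$ and a color, with indicator function $x$, such that $\bz\mapsto x(N\bz)$ is a fan or a sawtooth. The coloring $x$ is totally transitive and not periodic, and $P_x(D)\le|D|$.

In the case of a fan, write $T^{\be_1}x=\lim T^{N\bz_n}x$, where $\be_1=(1,0)$. As $x$ is not periodic and $N\ge2$, we have $\|\bz_n\|\to\infty$. Along a subsequence, all but at most one of the sequences $\ell_i(\bz_n)$ tend to $\pm\infty$. So $\bz\mapsto T^{\be_1}x(N\bz)$ is periodic. By the observation $T^{\be_1}x$ is periodic, a contradiction.

In the case of a sawtooth, let $\theta^0$ and $\chi$ be as in~\eqref{eq:torus} for this piece. Let $\Gamma$ be the set of $(y,\theta)\in X_x\times\TT$ such that $y(N\bz)=\tau(\theta+\chi(\bz))$ whenever the right side is defined. This set is closed and contains each $(T^{N\bz}x,\theta^0+\chi(\bz))$, so it projects onto $X_x$. If $(y,\theta)$ and $(y,\theta')$ both lie in $\Gamma$, then $\tau(\cdot+\theta)$ and $\tau(\cdot+\theta')$ agree on a dense set. They then jump across the same circles, and so $\theta=\theta'$. Thus $\Gamma$ is the graph of a continuous map $\vartheta\colon X_x\to\TT$, and $\vartheta(T^{N\bz}y)=\vartheta(y)+\chi(\bz)$.

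For $\ba\in\Z^2$, the function $y\mapsto\vartheta(T^{\ba}y)-\vartheta(y)$ is continuous and invariant under $N\Z^2$. By total transitivity it is a constant $\chi'(\ba)$. The map $\chi'$ is a homomorphism with $\chi'(N\bz)=\chi(\bz)$, so it is injective and has dense image. Also $x(\ba)=\tau(\theta^0+\chi'(\ba))$ whenever the right side is defined. Hence every pattern of $\tau$ on $\chi'(D)$ occurs in $x$, and Lemma~\ref{toruscount} gives $P_x(D)>|D|$. This is again a contradiction.
\end{proof}

\section{Further directions}\label{sec:further}

We expect the first conclusion of Theorem~\ref{main} to need only one window.

\begin{conjecture}
If $P_\eta(D)\le|D|$ for some window $D$, then $\eta$ is weakly periodic.
\end{conjecture}

We have not been able to prove this. For the set of translations in a tiling of $\Z^2$ by one tile, it is a theorem of Greenfeld and Tao~\cite{GT1}. By the results above, a counterexample would have a color forming a fan or a sawtooth on some coset, would not be totally transitive, and would satisfy the complexity bound only in windows of bounded size.

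The other conclusions of Theorem~\ref{main} do need their hypotheses. The next two examples are variations on the sublattice construction of Cassaigne~\cite{Cas}. First, case (1) includes nonperiodic colorings, even along F\o lner sequences.

\begin{example}\label{ex:folner}
Let $\eta$ be the indicator function of $(2\Z\times\{0\})\cup(\{1\}\times\Z)$, which is not periodic. Let
$$D=\{(2s,t)\colon0\le s,t<p\}\cup\{(2s+1,t)\colon0\le s,t<q\}.$$
In any position, one part of $D$ can meet only the horizontal line and the other only the vertical line. So $P_\eta(D)\le2(p+1)(q+1)$, while $|D|=p^2+q^2$. With $q=n^2$ and $p=n^2+3n$ for $n\ge2$, we get a F\o lner sequence along which $P_\eta(D)\le|D|$.
\end{example}

Second, case (2) does not imply periodicity for general sequences of windows, and with a single window there may be no direction of zero entropy.

\begin{example}
For nonperiodic binary sequences $\alpha$ and $\beta$, put $\eta(2s,t)=\alpha(t)$ and $\eta(2s+1,t)=\beta(s)$. Then $\eta$ is not periodic. For $D=\{(2s,t)\colon0\le s<n,\ 0\le t<k\}$, the complexity $P_\eta(D)$ is at most the number of words of length $k$ in $\alpha$ plus the number of words of length $n$ in $\beta$.

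If $\alpha=1_{\{0\}}$, if $\beta$ contains every binary word, and if $k=2^n$, then $P_\eta(D)\le2^{n+1}+1\le|D|$ for all $n\ge3$, and the horizontal entropy is positive. If instead $\alpha=\beta$ contains exactly the words in which any two $1$'s are separated by at least two $0$'s, and $n=k=3$, then $P_\eta(D)\le8<|D|$ and every direction has positive entropy.
\end{example}

The bound $|D_i|$ cannot be relaxed to $(1+o(1))|D_i|$ either. Let $\alpha$ contain every binary word, and put $\eta(s,t)=\alpha(s)$, except for a third color at the origin. This coloring has positive horizontal entropy and is not weakly periodic, yet it has only $nk+2^n$ patterns in an $n\times k$ rectangle.

Finally, Broderick, Cyr and Kra ask whether their theorem has an analog in higher dimensions~\cite[Question 5.5]{BCK}. For the directional entropies of lines, the direct analog is false.

\begin{example}
Let $\alpha$ contain every binary word. Define $\eta(r,s,t)=2$ if $(r,s)=(0,0)$ or $(r,t)=(1,0)$, and $\eta(r,s,t)=\alpha(r)$ otherwise. The color $2$ occupies two skew lines, so $\eta$ is not periodic, and the entropy in the direction $(1,0,0)$ is at least $\log2$. Sort the positions of an $n\times k\times k$ box according to whether it meets both, one or neither of the planes $r=0$ and $r=1$. This shows that it has at most
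$$(n-1)(k+1)^2+2(k+1)+2^n$$
patterns, which is less than $nk^2$ when $k=2^n$ and $n\ge4$.
\end{example}

\end{document}
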